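# Path averaging with random greedy routing: linear cost on the torus, failure on the square, and a repair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénézit, Dimakis, Thiran and Vetterli proposed averaging along random greedy routes in a random geometric graph. They proved linear message cost after two simplifications: they replaced greedy routing by box routing, and the square by a torus. We analyse the original algorithm. On the torus it has linear cost. On the square, at radius of order $\sqrt{\log n/n}$, it needs $n^{3/2-o(1)}$ messages even for constant accuracy. Letting the nodes near the boundary wake more often restores linear cost, which removes both simplifications.

## 1. Results

### The algorithm

Let $V$ consist of $n$ independent uniform nodes in the unit torus or unit square. Nodes at distance less than $r$ are neighbours. A round of **greedy path averaging** [1, §III-A] runs as follows.

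1. A uniformly random source node $s$ chooses a uniformly random target point $z$.
2. A packet moves repeatedly to a uniformly random neighbour that is strictly closer to $z$, until there is none.
3. The nodes on the route $P$ replace their values by their average. This costs $2(|P|-1)$ messages.

Rounds are independent. Let $x(t)$ be the vector of values and $\bar x$ its mean. We use the performance measures of [1].

- $T_c$ is defined by the almost sure limit $-1/T_c=\lim t^{-1}\log\|x(t)-\bar x\mathbf 1\|$.
- $T_{\rm ave}(\epsilon)$ is the first $t$, for the worst $x(0)$, with $\mathbb P(\|x(t)-\bar x\mathbf 1\|\ge\epsilon\|x(0)\|)\le\epsilon$.
- The costs $\mathcal C_c$ and $\mathcal C_{\rm ave}(\epsilon)$ are these times multiplied by the expected cost of a round.

Let $\gamma$ be the spectral gap of the expected averaging matrix.

### Previous results

For $r^2\asymp\log n/n$, nearest-neighbour gossip costs $\Theta(n^2\log(1/\epsilon)/\log n)$ messages [2]. Geographic gossip costs $O(n^{3/2}\log(1/\epsilon)/\sqrt{\log n})$ [3].

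The best result I know for path averaging is Theorem 5 of [1]; see also the survey [4]. It gives $\mathcal C_c=O(n)$ and $\mathcal C_{\rm ave}(\epsilon)=O(n\log(1/\epsilon))$ on the torus for $r^2=c\log n/n$, $c>10$, with *box routing*. There the routes follow one row and one column of a global grid of boxes, which requires the nodes to know $n$.

The authors write that the analysis of greedy routing "seems intractable". From simulations on the square they suggest that it "seems to be optimal for sufficiently large constant $c$", while noting possible edge effects. Later, multiscale gossip achieved $O(n\log\log n\,\log(1/\epsilon))$ by a different algorithm [5], and hop counts of a closely related routing rule were studied in [6]. I know of no earlier proof of linear cost for greedy routing.

### New results

There are absolute constants $c_0$ and $w$ for which the following holds. Suppose that $n$ is large and

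$$c_0\frac{\log n}{n}\le r^2\le\frac1{\log^2 n}. \tag{1}$$

Then each theorem below holds with probability at least $1-1/n$ over $V$, for all $0<\epsilon\le1/2$, with absolute implied constants.

**Theorem 1 (torus).** Greedy path averaging on the torus satisfies

$$\gamma=\Theta(1/(nr)),\qquad \mathcal C_c=O(n),\qquad \mathcal C_{\rm ave}(\epsilon)=\Theta(n\log(1/\epsilon)).$$

**Theorem 2 (square).** Greedy path averaging on the square satisfies $1/(2n)\le\gamma\le C\log(nr^2)/n$ and

$$c\,\frac{n\log(1/\epsilon)}{r\log(nr^2)}\le\mathcal C_{\rm ave}(\epsilon)\le C\,\frac{n\log(1/\epsilon)}{r}.$$

For $r^2\asymp\log n/n$, it therefore gains at most a factor $O(\log\log n)$ over geographic gossip.

**Theorem 3 (square, repaired).** Let the nodes within distance $wr$ of the boundary wake $1/r$ times as often as the others. That is, choose the source with these relative weights, and change nothing else. Then all conclusions of Theorem 1 hold on the square.

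Neither algorithm needs to know $n$. There are two limitations. The constant $c_0$ is large, and I do not prove that $c>10$ suffices. Also, the lower bounds on cost concern $\mathcal C_{\rm ave}$; none is claimed for $\mathcal C_c$.

### Method

The main difficulty is to show that *every* node is visited often enough in a fixed random graph, although small routing biases could accumulate over $1/r$ steps. We bound the effect of deleting a node in terms of the probability of visiting it, an idea familiar from random walks in random environments [7, 8]. A telescoping identity then bounds the sum of the squared effects with no loss for the length of the route (Lemma 4). A planar crossing argument turns the resulting visit probabilities into a spectral gap. It replaces the estimates for pairs of nodes used in [1].

## 2. Preliminaries

Rescale so that the radius is $1$. The domain $\Omega$ then has side $L=1/r$, and the node density is $\lambda=n/L^2$. Condition (1) becomes $\lambda\ge c_0\log n$ and $L\ge\log n$. Note that $L/n=1/(\lambda L)$.

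We write $\mathbf P,\mathbf E$ for the randomness of $V$, and $\mathbb P,\mathbb E$ for a round with $V$ fixed. Positive constants $c,C$ may change from line to line. They do not depend on $n$, $r$ or $c_0$, which is chosen last.

### Spectral bounds

For $f:V\to\mathbb R$, let $\bar f_P$ be its mean on $P$. Put

$$\mathcal E_v=\mathbb E\big[(f(v)-\bar f_P)^2\mathbf 1_{v\in P}\big],\qquad \mathcal E=\sum_v\mathcal E_v .$$

Then $\gamma$ is the largest number such that $\mathcal E\ge\gamma\min_m\sum_v(f(v)-m)^2$ for all $f$.

A round is an orthogonal projection, so it multiplies the expected squared error by at most $1-\gamma$. Markov's inequality and Borel–Cantelli give the standard bounds [1, 2]

$$T_c\le2/\gamma,\qquad T_{\rm ave}(\epsilon)\le\lceil3\gamma^{-1}\log(1/\epsilon)\rceil. \tag{2}$$

Conversely, suppose $\pi_v:=\mathbb P(v\in P)\le1/2$, and take $f=x(0)=\mathbf 1_v$. Node $v$ is untouched for $t$ rounds with probability at least $e^{-2\pi_vt}$, and the error is then at least $1/2$. Hence

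$$\gamma\le2\pi_v,\qquad T_{\rm ave}(\epsilon)\ge\frac{\log(1/\epsilon)}{2\pi_v}. \tag{3}$$

### Regular configurations

Fix a sufficiently small absolute constant $h_0\le10^{-3}$. Partition $\Omega$ into square *cells* of side $h=L/\lceil L/h_0\rceil$. There are at most $n/3$ cells.

A finite configuration is *$t$-regular* if every cell contains between $(1-th)\lambda h^2$ and $(1+th)\lambda h^2$ nodes. *Regular* means 4-regular. By Chernoff's bound, $V$ is 1-regular except with probability $2ne^{-c\lambda}$.

The boundary of a convex set $S\subset\Omega\cap B(x,1)$ meets $O(1/h)$ cells. So in a regular configuration,

$$|V\cap S|=\lambda(\operatorname{area}S+O(h)),\qquad \sum_{y\in V\cap S}(y-x)=\lambda\Big(\int_S(y-x)\,dy+O(h)\Big), \tag{4}$$

with implied constants independent of $h_0$.

For a target $z$, let $\rho(x)=|x-z|$ and let $\hat e(x)$ be the unit vector from $x$ towards $z$. A node is *admissible* from $x$ if it is a neighbour of $x$ closer to $z$. Let $N(x)$ count these nodes. The *progress* of a step is the decrease in $\rho$.

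**Lemma 1.** Let $V$ be regular. If $\rho(x)\ge1/2$, then $N(x)\asymp\lambda$, and the next node lies in $B(x+\hat e(x)/2,1/4)$ with probability at least $p$. Here $p>0$ is absolute and independent of $h_0$. Such a step has progress at least $1/4$. Moreover, for every source:

(a) The expected number of route nodes with $\rho\in[a,a+t]$ is at most $C(1+t)$ if $a\ge1/2$. The expected number with $\rho<1/2$ is at most $C\log\lambda$.

(b) For almost every $z$, the route ends at the node nearest to $z$.

(c) For a uniform target, $\mathbb E|P|\asymp L$.

*Proof.* At least a quarter of the stated disk lies in $\Omega$, and all its nodes are admissible with progress at least $1/4$. Now (4) gives the first assertions, and the first part of (a) follows.

If $\rho(x)<1/2$, all nodes closer to $z$ are admissible, and there are $O(\lambda)$ of them. The $j$th nearest to $z$ is subsequently visited with probability at most $1/j$. This gives the rest of (a), and (b). Part (c) follows from (a), from $\log\lambda\le L$, and from $|P|\ge|s-z|$. ∎

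In particular $\min_v\pi_v\le CL/n$. By (2) and (3), **Theorems 1 and 3 reduce to proving $\gamma\ge cL/n$.**

### Routes are nearly straight

Extend a regular configuration periodically to $\mathbb R^2$. A *planar route* is a greedy route in this extension, using Euclidean distance, stopped at its first node with $\rho<2$. The one-step estimate of Lemma 1 applies to it.

The admissible region at $x$ is now a lens. It is symmetric about the line $xz$, lies in the half-plane ahead of $x$, and contains the disk of Lemma 1. By (4), the mean step is

$$\kappa\,\hat e(x)+O(h),\qquad 1/32\le\kappa\le1, \tag{5}$$

where $\kappa$ depends on $\rho(x)$.

Put $\delta=10^{-3}$ and define the cone

$$\Gamma(s,z)=\bigcup_{q\in[s,z]}\bar B(q,\,K+\delta|q-s|).$$

It is the convex hull of its two end disks.

**Lemma 2.** For an absolute constant $K\ge1$, a planar route from $s$ to $z$ stays in $\Gamma(s,z)$ with probability at least $1/2$.

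*Proof.* Let $q$ be the point of $[s,z]$ nearest to $x$, and put $\varphi(x)=(R^2+|x-q|^2)^{1/2}$. Concavity of the square root gives

$$\varphi(x+\xi)-\varphi(x)\le\frac{2(x-q)\cdot\xi+|\xi|^2}{2\varphi(x)}.$$

Also $(x-q)\cdot\hat e(x)\le0$. By (5) and Lemma 1, the drift of $W=\varphi+\delta\rho/2$ is at most $O(h)+1/(2R)-\delta p/8$. This is at most $-\delta p/16$ for a large absolute $R$ and small $h_0$.

The increments of $W$ are bounded by 2, so $e^{\theta W}$ is a supermartingale for some absolute $\theta>0$. With probability at least $1/2$, therefore, $W$ never exceeds $W(s)+1/\theta$. On this event every route node satisfies $|x-q|\le R+1/\theta+\delta|x-s|/2$. Hence $|x-q|\le K+\delta|q-s|$, with $K=2(R+1/\theta)$. ∎

We set $w=1000K+1$.

## 3. Beams and their mean loads

Sections 3–5 treat the settings of Theorems 1 and 3 together.

A *beam* consists of a deterministic weight $\psi(s,z)\in[0,L]$ and a region $D\subset\Omega$. It defines a measure $\nu$ on targets and routes: $z$ is uniform, each source $s$ has weight $\psi(s,z)/n$, and the route is greedy. A node $x$ is *active* if $x\in D$ and $\rho(x)\ge2$. The *trunk* $P^\circ$ is the route up to and including its first inactive node, or the whole route if there is none.

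We use the following beams. In the square $[0,L]^2$, the *height* of $x$ is $x_2$.

- The **bulk beam** has $\psi=\mathbf 1\{|s-z|\le L/4\}$. Its region is $D=\Omega$ on the torus and $D=[1,L-1]^2$ in the square.
- The **bottom beam**, used only in the square, has $\psi=L\,\mathbf 1\{s_2\le w,\ |z-z^0|\le L/50\}$, where $z^0=(L/2,0.85L)$. Its region is $D=[1,L-1]\times[1,0.7L]$. We also use its three rotations.

In a regular configuration a trunk is a stopped planar route (after lifting, on the torus). Moreover,

$$\nu\le C\,\mathbb P \tag{6}$$

for every beam. In the square this holds because the total source weight in Theorem 3 is at most $n+L\cdot C\lambda L\le Cn$.

For a function $g(x,z)$, define its *load*

$$Z(g)=\int\sum_{x\in P^\circ}g(x,z)\,d\nu .$$

This makes sense for every finite configuration, with the normalisation $1/n$ kept fixed. For a cell centre $b$, put

$$g_b^+=\mathbf 1\{|x-b|\le5\},\qquad g_b=g_b^+\,\mathbf 1\{\rho(x)\ge\rho(b)+1,\ \rho(b)\ge L/8\}.$$

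On the torus we say that the bulk beam *serves* every centre. In the square, the bottom beam serves the centres with

$$w-1\le b_2\le\min(b_1,L-b_1),$$

and its rotations serve the rotated centres. Thus the served centres in the square are those at distance at least $w-1$ from the boundary.

**Lemma 3.** For every beam and every centre $b$,

$$\mathbf E[Z(g_b^+);\ V\text{ regular}]\le C/L.$$

If the beam serves $b$, then

$$\mathbf E[Z(g_b);\ V\text{ 1-regular}]\ge c/L.$$

*Proof.* **Bulk beam.** On the torus, both expectations are independent of $b$, by invariance under translations of the cell grid. There are $\Theta(L^2)$ centres.

For regular $V$, Lemma 1 gives $\sum_bZ(g_b^+)\le CL$. If $\rho(x)\ge L/8+3$, then $g_b(x,z)=1$ for the cell containing $x+2\hat e(x)$. Trunks with $L/5\le|s-z|\le L/4$ have mass at least $c$, and each contains at least $cL$ such nodes. Hence $\sum_bZ(g_b)\ge cL$. Both bounds follow.

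A bulk trunk in the square is an initial part of the bulk trunk on the torus obtained by gluing opposite sides. This gives the upper bound in the square.

**Bottom beam.** For $j$ modulo $L/h$, let $V_j$ be $V$ shifted horizontally by $jh$ modulo $L$. It has the same law and the same regularity as $V$. It therefore suffices to prove, for regular $V$, that

$$\sum_jZ(g_b^+;V_j)\le C,\qquad\text{and}\qquad\sum_jZ(g_b;V_j)\ge c\quad\text{if $b$ is served}. \tag{7}$$

Weight planar routes in the periodic extension of $V$ by giving each source weight $L/n$ and targets the measure $dz/L^2$.

*Upper bound.* Consider planar routes from $s\in V$ with $s_2\le w$ to $z\in[-L,2L]\times[0.8L,L]$, stopped on exceeding height $0.7L$. Their total mass is $O(1)$. Every trunk in $V_j$ is a translate of an initial part of such a route. A node of the route contributes to (7) only if its height is within 5 of $b_2$, and then only for $O(1)$ values of $j$.

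Before stopping, $\rho\le3L$ and $z_2-x_2\ge0.1L$. By (5), the vertical drift is at least $1/960-O(h)\ge c$. So for a small constant $\theta$, each step contracts the expectation of $e^{-\theta x_2}$ by a constant factor less than 1. Starting at the first entrance to the band $|x_2-b_2|\le5$, this shows that the expected number of nodes in the band is $O(1)$.

*Lower bound.* The line through $b$ and $z^0$ moves at most $0.6$ horizontally per unit of height. Let $s^0$ be its point of height $K+1$. Then $s^0$ is at distance at least $0.4b_2$ from both vertical sides. Put $d^0=z^0-s^0$, so that $|d^0|\le L$ and $d^0_2\ge0.8L$.

Consider planar routes that start at $s\in V$ with $s_2\in[K+1,K+2]$, have target $s+d$ with $|d-d^0|\le\delta L$, and stay in their cones. By Lemma 2 their mass is at least $c$. Let $x$ be the first node of height at least $b_2-3$ on such a route. Shift the route and target horizontally by a multiple of $h$ so that $|x_1-b_1|\le h$, and keep the names $s,x,z$ for the shifted points.

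Since $|x-b|\le4$ and $x$ lies in the cone, some $t\in[0,1]$ satisfies

$$|s+td^0-b|\le4+K+3\delta tL.$$

Comparing heights gives $tL\le2b_2$. The linear form $y\mapsto y_1-(d^0_1/d^0_2)y_2$ has norm at most $1.2$ and vanishes on both $d^0$ and $b-s^0$. Since $|s_2-s^0_2|\le1$, we get

$$|s-s^0|\le1.2(4+K+6\delta b_2)+2\le b_2/50.$$

Thus $s$ is at distance at least $K+1$ from the boundary, and $|z-z^0|\le L/100+\delta L\le L/50$. The cone lies in $[1,L-1]^2$, because both end disks do. So up to $x$, the shifted route is the beginning of a bottom-beam trunk in the corresponding $V_j$.

The vertical component of $\hat e(b)$ is at least $0.8$, and $b_2-x_2\ge2$. By convexity,

$$\rho(x)-\rho(b)\ge(b-x)\cdot\hat e(b)\ge1.$$

Also $\rho(b)\ge L/8$, so $g_b(x,z)=1$. For fixed $j$ the shift is determined by the source, so it is injective and preserves mass. This proves (7). The rotated beams follow by symmetry. ∎

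## 4. Loads in a fixed random graph

Fix a beam. For a function $F$ of a finite configuration $\eta$ and a node $y\in\eta$, write $\Delta_yF=F(\eta)-F(\eta\setminus\{y\})$. Put

$$\bar H(y)=\nu(y\in P^\circ),\qquad M=\frac1L+\max_bZ(g_b^+).$$

**Lemma 4.** If $\eta$ is regular and $0\le g\le g_b^+$ for some $b$, then

$$\bar H(y)\le\frac{CM}\lambda,\qquad|\Delta_yZ(g)|\le\frac{CM}\lambda,\qquad\sum_{y\in\eta}(\Delta_yZ(g))^2\le\frac{CM^2}\lambda .$$

*Proof.* Fix $z$. Let $Q(x,y)=1/N(x)$ if $x$ is active and $y$ is admissible from $x$, and let $Q(x,y)=0$ otherwise. This matrix is nilpotent, and its rows sum to 0 or 1. Define

$$\mu(x)=\psi(x,z)/n,\qquad H=\mu(I-Q)^{-1},\qquad U=(I-Q)^{-1}g .$$

With $\mathbb E_z$ denoting the average over targets, $Z(g)=\mathbb E_z[Hg]$ and $\bar H=\mathbb E_zH$. Lemma 1(a) gives $0\le U\le C$. Also

$$H(y)=\mu(y)+\sum_xH(x)Q(x,y). \tag{8}$$

Here $\mu\le1/(\lambda L)$ and $Q\le C/\lambda$, and only nodes $x$ within distance 1 of $y$ contribute. This proves the first bound.

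Now delete $y$. This sets $\mu(y)$ to zero, removes the entries $Q(x,y)$, and renormalises the affected rows. Denote the new quantities by primes. Since $g=(I-Q)U$ and $H'(I-Q')=\mu'$,

$$H'g-Hg=-\mu(y)U(y)+\sum_{x:\,Q(x,y)>0}H'(x)\,\frac{QU(x)-U(y)}{N(x)-1}.$$

At most $C\lambda$ rows are affected, and their entries grow by a factor at most $1+C/\lambda$. A route visits each node at most once. So the weight of any path grows by at most $(1+C/\lambda)^{C\lambda}=O(1)$, and $H'\le CH$. Consequently,

$$|\Delta_yZ(g)|\le C\,\mathbb E_z\Big[\mu(y)U(y)+\sum_xH(x)Q(x,y)\,|U(y)-QU(x)|\Big].$$

By (8), the weights in this expression have total mass $\bar H(y)$. This proves the second bound. Cauchy–Schwarz gives

$$(\Delta_yZ(g))^2\le C\bar H(y)\,\mathbb E_z\Big[\mu(y)U(y)^2+\sum_xH(x)Q(x,y)\big(U(y)-QU(x)\big)^2\Big].$$

Sum the bracket over $y$, expand the square, and use (8) again. The sum equals

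$$\sum_xH(x)\big(U(x)^2-(QU(x))^2\big)=\sum_xH(x)g(x,z)\big(U(x)+QU(x)\big)\le C\,Hg .$$

Since $Z(g)\le M$, the third bound follows. ∎

We use Massart's modified logarithmic Sobolev inequality [9, Theorem 6.6]. Let $F$ and $F_i$ be bounded functions of independent variables, where $F_i$ does not depend on the $i$th variable. Then for all real $\theta$, with $\phi(u)=e^u-u-1$,

$$\theta\,\mathbf E[Fe^{\theta F}]-\mathbf Ee^{\theta F}\log\mathbf Ee^{\theta F}\le\sum_i\mathbf E\big[e^{\theta F}\phi(-\theta(F-F_i))\big].$$

Call $F$ *stable at $\eta$* if $\max_y|\Delta_yF|\le C/\lambda$ and $\sum_y(\Delta_yF)^2\le C/\lambda$. Suppose a bounded $F$ is stable at every $n$-point configuration. Obtain $F_i$ by deleting the $i$th node, and use $\phi(u)\le u^2$ for $|u|\le1$. The inequality gives

$$\big(\theta^{-1}\log\mathbf Ee^{\theta F}\big)'\le C/\lambda\qquad(0<|\theta|\le\lambda/C).$$

Integration and Markov's inequality yield

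$$\mathbf P(|F-\mathbf EF|\ge t)\le2e^{-c\lambda t^2}\qquad(0<t\le1). \tag{9}$$

**Proposition 5.** If $c_0$ is large, then with probability at least $1-1/n$ the configuration $V$ is 1-regular and every beam satisfies

$$\bar H(y)\le CL/n\ \text{ for all }y\in V,\qquad Z(g_b)\ge c/L\ \text{ for all $b$ that it serves}. \tag{10}$$

*Proof.* The bounds of Lemma 4 involve $M$ itself, so we use a cutoff at each possible scale of $M$.

**The cutoff.** Fix a beam and a scale $A\ge1/L$. For each cell $B$, with centre $b$, take the three functions

$$\frac{1/L+Z(g_b^+)}A,\qquad\pm\frac1h\Big(\frac{|\eta\cap B|}{\lambda h^2}-1\Big).$$

Call all these functions $Y_\alpha$. There are at most $n$ of them. We have $\max_\alpha Y_\alpha\le t$ exactly when $\eta$ is $t$-regular and $M\le tA$. Since $\lambda\ge\log n$, the function

$$\Psi=\lambda^{-1}\log\sum_\alpha e^{\lambda Y_\alpha}$$

lies between $\max Y_\alpha$ and $1+\max Y_\alpha$. Let $\chi$ equal 1 on $(-\infty,2]$, equal 0 on $[3,\infty)$, and be linear in between. For $g=g_b$ or $g=g_b^+$, put

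$$F_{g,A}=\chi(\Psi)\,Z(g)/A\in[0,3].$$

We claim that $F_{g,A}$ is stable at every $\eta$, uniformly in $A$. If $\Psi\ge3$ at $\eta$ and at every $\eta\setminus\{y\}$, all differences vanish. Otherwise one of these configurations is 3-regular with $M\le3A$. Then $\eta$ is regular. Lemma 4 gives $M(\eta)\le3A+CM(\eta)/\lambda$, so $M(\eta)\le4A$.

By Lemma 4, $Z(g)/A$ and the load functions $Y_\alpha$ are stable at $\eta$. So are the cell-count functions, since each changes by $O(1/\lambda)$ under only $O(\lambda)$ deletions.

The gradient of $\Psi$ with respect to $(Y_\alpha)$ is a probability vector. Let $(q_\alpha)$ be its value at $Y(\eta)$. Since $\lambda|\Delta_yY_\alpha|\le C$, its entries change by at most a constant factor on the segment from $Y(\eta)$ to $Y(\eta\setminus\{y\})$. Therefore

$$|\Delta_y\Psi|\le C\sum_\alpha q_\alpha|\Delta_yY_\alpha|.$$

By Jensen's inequality, $\Psi$ is stable. The claim follows because $\chi$ is bounded and Lipschitz and $Z(g)/A\le4$. So (9) applies to $F_{g,A}$.

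**Upper bound.** Let $a=C/L\ge1/L$ be the upper bound in Lemma 3, and take $A=2^ja$ with $j\ge3$. Since $F_{g_b^+,A}$ vanishes off regular configurations, $\mathbf EF_{g_b^+,A}\le1/8$.

If $V$ is 1-regular and $A/2<M\le A$, then $\chi(\Psi)=1$ and $F_{g_b^+,A}>3/8$ for some $b$. By (9) this has probability at most $2ne^{-c\lambda}$. As $M\le2n^2$ always, only $O(\log n)$ scales matter. Hence, except with probability $n^2e^{-c\lambda}$, $V$ is 1-regular and $M\le4a$. Lemma 4 then gives $\bar H\le CL/n$.

**Lower bound.** Take $A=4a$ and a served centre $b$. By Lemma 3 and the previous paragraph,

$$\mathbf EF_{g_b,A}\ge\frac{c/L-2n^4e^{-c\lambda}}{4a}\ge c'>0$$

when $c_0$ is large. By (9), $Z(g_b)\ge AF_{g_b,A}\ge Ac'/2$ except with probability $2e^{-c\lambda}$. A union bound over centres and beams finishes the proof. ∎

## 5. Proof of Theorems 1 and 3

Fix $V$ as in Proposition 5, and a function $f$. From now on $\nu$ is the sum of the beam measures, with each route labelled by its beam. The upper bound in (10) still holds, and so does (6) after forgetting labels. Call a node *served* if the centre of its cell is served.

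Let $J=\Omega$ on the torus and $J=[0.1L,0.9L]^2$ in the square. A trunk is *long* if it has a node in $J$, has diameter at least $L/10$, and has at most $C_1L$ nodes.

Here $C_1$ is chosen as follows. A trunk has at most $8L$ steps of progress at least $1/4$. By Lemma 1 and Chernoff's bound, a large absolute $C_1$ gives

$$\nu(|P^\circ|>C_1L)\le Ce^{-2L}\le Cn^{-2}. \tag{11}$$

### Step 1. Every served node lies on many long trunks

We show that

$$\nu(v\in P^\circ,\ P^\circ\text{ long})\ge cL/n\qquad\text{for every served }v. \tag{12}$$

Let $b$ be the centre of the cell of $v$, and use a beam serving $b$. Suppose the trunk is at a node $x$ with $g_b(x,z)=1$. Put $x^i=x+i(b-x)/10$ for $0\le i\le10$.

Near $b$, the function $\rho$ is affine up to an error $O(1/L)$. So consecutive points $x^i$ are at distance at most $1/2$, and $\rho$ drops by at least $1/10-O(1/L)$ between them. Every node of $B(x^{i+1},1/50)$ is therefore admissible from every node of $B(x^i,1/50)$. Each of these disks contains at least $c\lambda$ nodes, all active.

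With probability at least $c/\lambda$, the next nine nodes lie in the disks around $x^1,\dots,x^9$, and the tenth is $v$. Let $S_v$ be the event that this happens for some such $x$. The node $x$ is unique, being ten steps before $v$. Thus

$$\nu(S_v)\ge cZ(g_b)/\lambda\ge cL/n. \tag{13}$$

On the torus, the trunk continues from $v$ to within distance 2 of $z$. Since $\rho(b)\ge L/8$, its diameter is at least $L/10$.

For the bottom beam, $\Gamma(v,z)\subset[1,L-1]^2$. By Lemma 2, with conditional probability at least $1/2$ the trunk stays in this cone until it exceeds height $0.7L$. Its last node is then within $0.01L$ of some point $(1-t)v+tz$. Since $v_2\le0.51L$ and $z_2\le0.87L$, we have $t\ge1/2$. So the last node lies in $J$, and the diameter exceeds $L/10$.

Subtracting (11) proves (12).

### Step 2. Nearby nodes

Let $v,v'$ lie in the same cell or in adjacent cells. We claim that

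$$(f(v)-f(v'))^2\le C\frac nL(\mathcal E_v+\mathcal E_{v'}). \tag{14}$$

If $v$ is served, use the event $S_v$ above. On it, $v'$ is also admissible from the predecessor of $v$. If $v$ is not served, both nodes are within $w$ of the boundary and have the larger source weight. In this case let $S_v$ be the event that $s=v$ and $\rho(v)\ge2$. In both cases $\mathbb P(S_v)\ge cL/n$.

Require also that the successor of $v$ lies in $B(v+\hat e(v)/2,1/4)$. This has conditional probability at least $p$, and such a successor is admissible from $v'$ too.

Replacing $v$ by $v'$ now gives a legal route $P'$ with the same target. The replacement is injective. It changes the probability of the route by a bounded factor, because $N(v)\asymp N(v')$. Finally,

$$(f(v)-\bar f_P)-(f(v')-\bar f_{P'})=(1-1/|P|)\,(f(v)-f(v')),$$

and $|P|\ge2$. Squaring and integrating proves (14).

If $|u-u'|\le2w$, join their cells by a chain of $O(1)$ adjacent cells. Apply (14) along the chain, and average over the choice of a node in each intermediate cell. This gives

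$$(f(u)-f(u'))^2\le C\frac nL\Big(\mathcal E_u+\mathcal E_{u'}+\frac1\lambda\sum_{|y-u|\le C}\mathcal E_y\Big).$$

Summing over such pairs yields

$$\sum_{|u-u'|\le2w}(f(u)-f(u'))^2\le C\lambda\,\frac nL\,\mathcal E. \tag{15}$$

### Step 3. Trunks that meet have similar averages

Draw trunks as polygonal curves. If the trunks of $P$ and $P'$ meet, they contain nodes $u$ and $u'$ with $|u-u'|\le1$. Write

$$\bar f_P-\bar f_{P'}=(\bar f_P-f(u))+(f(u)-f(u'))+(f(u')-\bar f_{P'}).$$

Sum over all possible pairs $u,u'$, and use (6), (10) and (15):

$$\begin{aligned}\iint_{\text{trunks meet}}(\bar f_P-\bar f_{P'})^2\,d\nu\,d\nu&\le C\sum_{|u-u'|\le1}\Big[\frac Ln(\mathcal E_u+\mathcal E_{u'})+\frac{L^2}{n^2}(f(u)-f(u'))^2\Big]\\&\le C\lambda\frac Ln\,\mathcal E=\frac{C\mathcal E}L .\end{aligned} \tag{16}$$

### Step 4. A net that meets every long trunk

Tile $J$ by squares of side $\ell=L/100$. For each tile, take the four sides of the concentric square of side $3\ell$, and extend each by $\ell$ at both ends. Call the resulting segments *bars*.

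There are $O(1)$ bars. Two bars *cross* if they are perpendicular and meet at a point interior to both. The crossing graph is connected: the four bars of a tile form a cycle, and the bars of adjacent tiles include a crossing pair.

For bar $j$, let $G_j$ be the following event in the bulk beam. The source and target lie within $\ell/100$ of opposite ends of the bar, and the trunk stays in its cone. By Lemma 2, $\nu(G_j)\ge c$. A trunk in $G_j$ stays within $\ell/10$ of the bar, and its ends are within $\ell/10$ of the ends of the bar.

Choose independent routes $P_j$ with laws $\nu(\cdot\mid G_j)$. Trunks belonging to crossing bars must meet, since one traverses a small square around the crossing horizontally and the other traverses it vertically. By (16) and the connectivity of the crossing graph, the expectation of $(\bar f_{P_j}-\bar f_{P_1})^2$ is at most $C\mathcal E/L$ for every $j$.

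The four trunks belonging to a tile contain a closed curve that surrounds the tile and lies in the concentric square of side $6\ell$. A long trunk has a node in some tile and has diameter at least $10\ell>6\sqrt2\,\ell$. It therefore meets some $P_j^\circ$. So if $P^\circ$ is long,

$$(\bar f_P-\bar f_{P_1})^2\le2\sum_j\Big[(\bar f_P-\bar f_{P_j})^2\,\mathbf 1\{P^\circ\text{ meets }P_j^\circ\}+(\bar f_{P_j}-\bar f_{P_1})^2\Big].$$

Integrate over $P$ and the $P_j$, using (16) again. For some value $m$ of $\bar f_{P_1}$ we obtain

$$\int_{P^\circ\text{ long}}(\bar f_P-m)^2\,d\nu\le C\mathcal E/L. \tag{17}$$

### Step 5. Conclusion

Long trunks have at most $C_1L$ nodes. By (12), (6) and (17),

$$\begin{aligned}c\frac Ln\sum_{v\text{ served}}(f(v)-m)^2&\le\int_{P^\circ\text{ long}}\sum_{v\in P^\circ}(f(v)-m)^2\,d\nu\\&\le C\mathcal E+2C_1L\int_{P^\circ\text{ long}}(\bar f_P-m)^2\,d\nu\le C\mathcal E .\end{aligned}$$

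Every node $u$ has at least $c\lambda$ served nodes within distance $2w$. Hence

$$(f(u)-m)^2\le\frac C\lambda\sum_{\substack{v\text{ served}\\|v-u|\le2w}}\big[(f(u)-f(v))^2+(f(v)-m)^2\big].$$

Summing over $u$ and applying (15) gives $\sum_u(f(u)-m)^2\le C(n/L)\,\mathcal E$. Thus $\gamma\ge cL/n$, which proves Theorems 1 and 3. ∎

## 6. Proof of Theorem 2

Let $\Omega$ be the square, let sources be uniform, and let $V$ be regular.

**Upper bound on cost.** By Lemma 1(b), the last node $y$ of the route depends only on $z$, so it is independent of $s$. Hence

$$\mathcal E\ge\tfrac12\,\mathbb E(f(s)-f(y))^2\ge\frac1{2n}\min_m\sum_v(f(v)-m)^2 .$$

Thus $\gamma\ge1/(2n)$. Now (2) and Lemma 1(c) give the upper bound on $\mathcal C_{\rm ave}$.

**Lower bound on cost.** Let $V_*$ be the set of nodes within distance 1 of the corner $0$, so $|V_*|\ge c\lambda$. Fix $s$ and $z$, and put $d=|z|$ and $t=\min(|s|,|z|)$. We claim that

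$$\mathbb P(P\cap V_*\ne\emptyset\mid s,z)\le Ce^{-ct}. \tag{18}$$

We may assume that $t$ is large. Put $k=\lfloor pt/32\rfloor$. If the route reaches a node $v\in V_*$, it has taken at least $t-1\ge k$ steps. The node $x$ visited $k$ steps earlier has $|x|\le k+1\le2k$. Both $x$ and $z$ lie in the positive quadrant, so $x\cdot z\ge0$. Therefore

$$d-1\le\rho(v)\le\rho(x)\le\sqrt{d^2+4k^2}\le d+\frac{2k^2}d\le d+\frac{pk}{16}.$$

So at most $4+pk/4$ of these $k$ steps have progress at least $1/4$, and all of them start where $\rho\ge1/2$. By Lemma 1 and Chernoff's bound, such a run from a given node has probability at most $Ce^{-ck}$. By Lemma 1(a), the expected number of route nodes with $\rho\in[d-1,d+pk/16]$ is $O(k)$. The Markov property and a union bound give (18).

Averaging (18) over $s$ and $z$, and using regularity,

$$\mathbb P(P\cap V_*\ne\emptyset)\le\frac Cn\sum_{s\in V}e^{-c|s|}+\frac C{L^2}\int_\Omega e^{-c|z|}\,dz\le\frac C{L^2}.$$

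On $V_*$, the function $\rho$ varies by at most 2. By Lemma 1(a), a route that reaches $V_*$ visits at most $C\log\lambda$ of its nodes in expectation. Thus $\sum_{v\in V_*}\pi_v\le C\log\lambda/L^2$, and some $v\in V_*$ has

$$\pi_v\le\frac{C\log\lambda}{\lambda L^2}=\frac{C\log\lambda}n .$$

Now (3) gives the upper bound on $\gamma$. Together with Lemma 1(c), it also gives $\mathcal C_{\rm ave}(\epsilon)\ge c\,nL\log(1/\epsilon)/\log\lambda$. ∎
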